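\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.8in,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Exact stability limits and polarization of charged particles orbiting a Kerr black hole in a Wald magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all stable equatorial circular orbits of a charged particle around a subextremal Kerr black hole in a Wald magnetic field. The coupling $\cB=qB/2m$ is arbitrary, the charge of the hole may take any value between zero and the Wald charge, and both radial and vertical perturbations are included. We give the relation between $\cB$ and the radius of the innermost stable circular orbit (ISCO) explicitly, using square roots only. We prove that the stable orbits of each family fill at most one interval of radii and that the ISCO moves inward monotonically with $|\cB|$. Prograde orbits with an outward Lorentz force pass through two sharp transitions: they acquire an outermost stable orbit at one critical coupling and disappear altogether at a second. We also obtain the polarization angle of the emitted radiation in closed form and show that, on a generic ray, it determines $\cB$.
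\end{abstract}

\section{Introduction}

Polarimetric images of M87* show that ordered magnetic fields extend down to the horizon scale \cite{EHT}. The simplest model of such a system is Wald's solution, a Kerr black hole in an aligned and asymptotically uniform test field \cite{Wald}. Although the field does not deform the geometry, its effect on a particle of charge $q$ and mass $m$ is measured by $\cB=qB/2m$, which can take essentially any value. It is therefore natural to ask where stable circular orbits exist for a given $\cB$, and how the radiation from them is polarized.

For neutral particles the innermost stable circular orbit (ISCO) is known exactly \cite{BPT}. For a magnetized Schwarzschild black hole, Frolov and Shoom expressed the coupling as an explicit function of the ISCO radius \cite{FS}. With rotation, Aliev and \"Ozdemir reduced radial marginal stability to one implicit equation, which they solved numerically and in limiting cases \cite{AO}. Further numerical and perturbative results can be found in \cite{Igata,Shiose,Zahrani14,Zahrani22}. Lee, Hu, Guo and Chen \cite{Lee} considered the Wald charge and $\cB\ll1$. By dropping the $\cB^2$ term of the radial potential, they wrote the ISCO radius in terms of the energy and angular momentum, which remain subject to two algebraic constraints. They also computed polarized images semi-analytically.

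Vertical stability has been studied less completely. The epicyclic frequencies go back to \cite{AG}. They were analyzed in \cite{TSK}, where the orbits were divided into four classes and their velocity was obtained from a quartic equation. Off-equatorial orbits and vertically marginal orbits have been found numerically \cite{Kovar,Azreg}. Most recently, Guvendi et al.\ \cite{Guvendi} followed the zero-energy orbits of an uncharged hole, along which $\cB$ varies. For eight values of the spin they found numerically a segment that is stable in both directions. To our knowledge, neither an explicit ISCO formula for general spin and coupling nor a proved description of the stable region has been given.

In this work we supply both. Following the idea of \cite{FS}, we solve for the coupling instead of the radius. In suitable variables the radial and the vertical marginality conditions each become quadratic, for any spin. We then prove the complete classification \eqref{main}, valid for all $\cB$ and for every black hole charge between zero and the Wald value. In particular, at the Wald charge the prograde orbits with an outward Lorentz force are stable out to infinity if and only if $a\cB\le1/6$. None of them is stable above a second threshold, which behaves as $2/(9a^2)$ at small spin. The same variables give the polarization angle in the model of \cite{Lee,Hu} in closed form.

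Sec.~\ref{sec2} treats the orbits and their stability, Sec.~\ref{sec3} treats the polarization, and Sec.~\ref{sec4} contains a summary. We use the signature $(-,+,+,+)$ and units with $G=c=M=1$. The field and the particle are a test field and a test particle, and radiation reaction is neglected.

\section{Circular orbits of a charged particle at arbitrary magnetic coupling}\label{sec2}

\subsection{Kerr black hole and the Wald field}

We write the Kerr metric as
\begin{equation}
\dd s^2=\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2+h,\qquad
h=-\dd t^2+(r^2+a^2)\sin^2\theta\,\dd\phi^2+\frac{2r}{\Sigma}(\dd t-a\sin^2\theta\,\dd\phi)^2,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2r+a^2$. For a hole of charge $Q$ in a field of strength $B$, Wald's potential $A^\mu$ is a Killing vector \cite{Wald},
\begin{equation}
K\equiv\frac qm A=\cB\,[\partial_\phi+(a+\sigma)\partial_t],\qquad \sigma=a-\frac QB .
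\end{equation}
An uncharged hole has $\sigma=a$, and the Wald charge $Q=2aB$ corresponds to $\sigma=-a$. Throughout the paper we assume
\begin{equation}\label{range}
|a|<1,\qquad |\sigma|\le|a|,\qquad r>r_h=1+\sqrt{1-a^2},
\end{equation}
so that $Q$ lies between these two values. We will repeatedly use
\begin{equation}\label{elem}
r>1,\qquad \sqrt\Delta<r-|a|,\qquad r^3-3a^2r+2a^2>(r-1)^2(r+2)>0 .
\end{equation}

It is convenient to replace $t$ by $T=t-a\phi$. Then $(K^T,K^\phi)=\cB(\sigma,1)$. On the equator, with a prime denoting $\partial_r$ and with $h_c=\partial h/\partial(\cos^2\theta)$, we have
\begin{equation}\label{hs}
\begin{aligned}
h&=-\Big(1-\frac2r\Big)\dd T^2-2a\,\dd T\dd\phi+r^2\dd\phi^2, &
h^{-1}&=-\frac1\Delta\Big[r^2\partial_T^2+2a\,\partial_T\partial_\phi-\Big(1-\frac2r\Big)\partial_\phi^2\Big],\\
h'&=-\frac2{r^2}\dd T^2+2r\,\dd\phi^2, &
h_c&=-\frac{2a^2}{r^3}\dd T^2+\frac{4a}{r}\dd T\dd\phi-(r^2+a^2)\dd\phi^2 .
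\end{aligned}
\end{equation}

\subsection{Equatorial orbits and their epicyclic frequencies}

The conserved momentum per unit mass is the covector
\[
P=-E\,\dd t+L\,\dd\phi=-E\,\dd T+(L-aE)\,\dd\phi .
\]
If $u$ denotes the $(T,\phi)$ part of the four-velocity, then $v\equiv h^{-1}P=u+K$. The motion in $(r,\theta)$ is generated by the Hamiltonian $\frac12(g^{rr}p_r^2+g^{\theta\theta}p_\theta^2+U)$, which vanishes on shell, with
\begin{equation}\label{U}
U=1+h^{-1}(P,P)-2P(K)+h(K,K).
\end{equation}
Put $\tilde u=u+2K$. Differentiating at fixed $P$ gives
\begin{equation}\label{dU}
U_r=-h'(u,\tilde u),\qquad U_{rr}=2h^{-1}(h'v,h'v)-h''(u,\tilde u),\qquad U_{\theta\theta}=-2h_c(u,\tilde u)
\end{equation}
on the equator, where also $U_\theta=U_{r\theta}=0$. A circular orbit satisfies $U=U_r=0$. Its proper-time epicyclic frequencies are $\omega_r^2=\Delta U_{rr}/2r^2$ and $\omega_\theta^2=U_{\theta\theta}/2r^2$. We call the orbit \emph{stable} when both are positive, so that it is a nondegenerate minimum of $U$.

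Every future-directed unit vector in the $(T,\phi)$ plane can be written as
\begin{equation}\label{u}
(u^T,u^\phi)=\frac1N\Big(r,\frac zr\Big),\qquad N^2=\Delta-(z-a)^2,\qquad N>0 .
\end{equation}
The angular velocity is $\dd\phi/\dd t=z/(r^2+az)$, and \eqref{elem} gives $|z|<r$. Let us introduce
\begin{equation}
D=rz-\sigma,\qquad Y=r^2-\sigma z>0,\qquad W=r^3-\sigma^2>0,\qquad \Lambda=Y+zD=\frac{D^2+W}{r}>0 .
\end{equation}
The condition $U_r=0$ now reads
\begin{equation}\label{bal}
r-z^2=2\cB DN .
\end{equation}
Here $D$ cannot vanish, since that would force $z^2=r$ and hence $W=0$. Thus each timelike pair $(r,z)$ with $D\neq0$ is a circular orbit for exactly one coupling,
\begin{equation}\label{B}
\cB(r,z)=\frac{r-z^2}{2(rz-\sigma)\sqrt{\Delta-(z-a)^2}} .
\end{equation}

The reflection $\phi\to-\phi$ reverses the signs of $a$, $\sigma$, $\cB$, $z$ and $D$. We may therefore orient $\phi$ so that
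\begin{equation}\label{orient}
D>0,
\end{equation}
and let $a$ and $\cB$ take either sign. The orbits of a given system then consist of the two families with parameters $(a,\sigma,\cB)$ and $(-a,-\sigma,-\cB)$.

The radial Lorentz force is $h'(u,K)=2\cB D/(rN)$. It points outward for $\cB>0$, that is $z<\sqrt r$ (anti-Larmor orbits), and inward for $\cB<0$, that is $z>\sqrt r$ (Larmor orbits). It vanishes at the drift value $z=\sigma/r$. We call the family prograde if $a>0$ and retrograde if $a<0$. The sense of rotation is thus measured relative to the drift.

From \eqref{u} and \eqref{B} we find $(\tilde u^T,\tilde u^\phi)=\frac{Y}{DN}(z,1/r)$, and so
\begin{equation}\label{kb}
v^\phi=\frac{\Lambda}{2rDN},\qquad
k\equiv\frac{v^T}{rv^\phi}=\frac{rD+zY}{\Lambda},\qquad
b\equiv\frac{\cB}{v^\phi}=\frac{Y-zD}{Y+zD}=\frac{r(r-z^2)}{\Lambda}.
\end{equation}
The conserved quantities follow from $P=hv$,
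\begin{equation}\label{EL}
E=v^\phi[(r-2)k+a],\qquad L-aE=rv^\phi(r-ak).
\end{equation}
Expanding both sides, one verifies the identities
\begin{equation}\label{ids}
\sqrt r\mp k=\frac{(r^{3/2}\pm\sigma)(\sqrt r\mp z)^2}{\Lambda},\qquad
k-z=\frac{D(r-z^2)}{\Lambda},\qquad
rk-\sigma=\frac{2DY}{\Lambda}.
\end{equation}
The first of these gives $|k|\le\sqrt r$ and $b^2=r^2(r-k^2)/W$.

We now insert \eqref{hs} into \eqref{dU}. We have
\[
h^{-1}(h'v,h'v)=\frac{4(v^\phi)^2}{\Delta}[\Delta-(k-a)^2],\qquad
h''(u,\tilde u)=6u^\phi\tilde u^\phi=6(v^\phi)^2(1-b^2).
\]
The frequencies therefore take the form
\begin{align}
\omega_r^2&=\frac{(v^\phi)^2}{r^2}\,F, & F&=\Delta(1+3b^2)-4(k-a)^2,\label{wr}\\
\omega_\theta^2&=\frac{Y}{r^4DN^2}\,V, & V&=(r^2+3a^2)z-2a(r+z^2).\label{wt}
\end{align}
At fixed $r$, the function $F$ is quadratic in $k$ and the function $V$ is quadratic in $z$.

\subsection{Stability at a fixed radius}

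\subsubsection{Vertical stability}

Let $a>0$ first. On $z\le a$ we have $\partial_zV\ge r^2-a^2>0$. Moreover $V(a)=a\Delta>0$, while $V(a/r)=-a(r^3-3a^2r+2a^2)/r^2<0$. Hence $V$ has exactly one zero in $(-\infty,a]$, namely
\begin{equation}\label{zV}
z_V=\frac{r^2+3a^2-S}{4a},\qquad S=\sqrt{(r^2+3a^2)^2-16a^2r},\qquad \frac\sigma r\le\frac ar<z_V<a .
\end{equation}
The identity
\begin{equation}\label{Vid}
V=(z-a)(r^2-az)+aN^2
\end{equation}
shows that $V>0$ for every timelike orbit with $z\ge a$. It also shows that $N^2>0$ at $z_V$, and that
\begin{equation}\label{half}
\Delta-4(a-z_V)^2=\frac{a-z_V}{a}\,(r^2-3a^2+2az_V)>0,
\end{equation}
where we used $z_V>a/r$ and \eqref{elem}.

For $a<0$ we have $V(z;a)=-V(-z;|a|)$. Since $-z<-\sigma/r\le|a|/r$ by \eqref{orient}, it follows that $V>0$. For $a=0$ we have $V=r^2z>0$. In conclusion:

\medskip\noindent
\textbf{(P1)} \emph{For $a\le0$ every orbit has $\omega_\theta^2>0$. For $a>0$ the sign of $\omega_\theta^2$ is that of $z-z_V$.}
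\medskip

We call $(r,z)$ \emph{admissible} if $N^2>0$, $D>0$ and $V\ge0$. At each radius the admissible values of $z$ form an interval. Its upper end is $a+\sqrt\Delta$, and for $a>0$ its lower end is $z_V$.

\subsubsection{Radial stability}

With $b^2=r^2(r-k^2)/W$, the function $F$ is a concave quadratic in $k$ and is positive at $k=a$. Its roots lie on the two sides of $a$, and the larger one is
\begin{equation}\label{kc}
k_c=\frac{4aW+\sqrt{\Delta\,[(4W+3r^2\Delta)(4r^3-\sigma^2)-12a^2r^2W]}}{4W+3r^2\Delta}.
\end{equation}

No admissible orbit reaches the smaller root. For $a\le0$, the last identity in \eqref{ids} gives $k>\sigma/r\ge a$. For $a>0$ and $z_V\le z\le\sqrt r$, Eqs.~\eqref{ids} and \eqref{half} give $k\ge z>a-\sqrt\Delta/2$, so that $F>0$ whenever $k\le a$. For $a>0$ and $z>\sqrt r$, we use $k(r/z)=k(z)$ and $V(r/z)=rV(z)/z^2\ge0$. These imply $z_V\le r/z<\sqrt r$, and the same bound on $k$ follows. Thus the sign of $\omega_r^2$ is that of $k_c-k$.

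At $k=\sqrt r$ we have $F=r^2-6r+8a\sqrt r-3a^2$. This changes sign only at the Kerr ISCO radius $r_K$ \cite{BPT}, and $k_c>\sqrt r$ for $r>r_K$. For $r\le r_K$ we use the first identity in \eqref{ids}, in the form
\[
\frac{\sqrt r-k}{\sqrt r+k}=\frac{r^{3/2}+\sigma}{r^{3/2}-\sigma}\left(\frac{\sqrt r-z}{\sqrt r+z}\right)^2 .
\]
The solutions of $k=k_c$ are then
\begin{equation}\label{zpm}
z_\pm=\sqrt r\,\frac{1\mp\nu}{1\pm\nu},\qquad
\nu=\sqrt{\frac{(\sqrt r-k_c)(r^{3/2}-\sigma)}{(\sqrt r+k_c)(r^{3/2}+\sigma)}} ,
\end{equation}
and we arrive at the following statement.

\medskip\noindent
\textbf{(P2)} \emph{For $r>r_K$ every admissible orbit has $\omega_r^2>0$. For $r\le r_K$ an admissible orbit has $\omega_r^2>0$ if and only if $z<z_+$, or $\nu<1$ and $z>z_-$. It has $\omega_r=0$ if and only if $z=z_\pm$.}

\subsubsection{Dependence of the coupling on the velocity}

Differentiating \eqref{B} and using \eqref{ids}, we get
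\begin{equation}
\frac{\partial\cB}{\partial z}=-\frac{\Lambda}{2D^2N^3}\,[\Delta-(z-a)(k-a)] .
\end{equation}
Consider an admissible orbit with $F\ge0$. If $z\ge0$, then $|b|\le1$ by \eqref{kb}, and so $|k-a|\le\sqrt\Delta$. Since $|z-a|<\sqrt\Delta$, the bracket is positive.

If $z<0$, then necessarily $a\le\sigma<rz<0$. Put $\epsilon=1-|z|\in(0,1)$. From $0<N^2<(r-1)^2-\epsilon^2$ we obtain $r>1+\epsilon$, and therefore
\[
0<z-a<\epsilon,\qquad D<\epsilon^2,\qquad Y>3\epsilon,\qquad r-z^2>\epsilon(3-\epsilon),\qquad
\frac\Lambda Y=1-\frac{|z|D}{Y}>1-\frac\epsilon3 .
\]
These bounds give
\[
(r-z^2)\frac\Lambda Y>3\epsilon\Big(1-\frac\epsilon3\Big)^2>3\epsilon(1-\epsilon)>3|z|(z-a).
\]
Because $b^2-1=4|z|DY/\Lambda^2$ and $k-z=D(r-z^2)/\Lambda$, this inequality says that $3(b^2-1)(z-a)<4(k-z)$. Equivalently,
\[
(1+3b^2)(z-a)<4(k-a).
\]
Multiplying by $k-a>0$ and using $F\ge0$, we again find $(z-a)(k-a)<\Delta$. Hence:

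\medskip\noindent
\textbf{(P3)} \emph{Every admissible orbit with $\omega_r^2\ge0$ has $\partial_z\cB<0$. Near such an orbit, the orbits with the same coupling form a smooth curve $z(r)$.}

\subsection{Marginally stable orbits}

\subsubsection{Radially marginal orbits}

On the equator, \eqref{hs} and \eqref{U} give
\[
\Delta U=-\frac{2(L-aE)^2}{r}+\cB^2\Big(r^4-2r^3+\frac{2a^2\sigma^2}{r}\Big)+(\text{a quadratic polynomial in }r).
\]
At fixed $E$ and $L$, therefore,
\begin{equation}\label{third}
\partial_r^3(\Delta U)=\frac{12(L-aE)^2}{r^4}+12\cB^2\Big(2r-1-\frac{a^2\sigma^2}{r^4}\Big)>0 .
\end{equation}
The inequality is strict because $L\ne aE$ on a circular orbit, by \eqref{EL}.

Now follow the curve of fixed $\cB$ through an admissible orbit with $\omega_r=0$. Differentiating $U=0$ and $U_r=0$ along the curve, we find at this orbit
\[
\frac{\dd P}{\dd r}(u)=0,\qquad 2\,\frac{\dd P}{\dd r}(h^{-1}h'v)=U_{rr}=0 .
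\]
The vectors $u$ and $h^{-1}h'v$ are linearly independent. Indeed, differentiating $h'(u,u+2K)=0$ with respect to $z$ at fixed $r$ gives
\[
h'(v,\partial_zu)=-\frac{2D}{rN}\,\partial_z\cB\neq0,
\]
whereas $h(u,\partial_zu)=0$. It follows that $\dd P/\dd r=0$.

On circular orbits $\partial_r^2(\Delta U)=2r^2\omega_r^2$. Its derivative along the curve thus reduces to \eqref{third}, and we conclude:

\medskip\noindent
\textbf{(P4)} \emph{At an admissible orbit with $\omega_r=0$, one has $\dd\omega_r^2/\dd r>0$ along the curve of fixed $\cB$.}

\subsubsection{Vertically marginal orbits}

Here $a>0$, and we write $s=\sigma/a\in[-1,1]$. The coupling on the vertical boundary is
\begin{equation}\label{BV}
\cB_V(r)=\cB(r,z_V(r))>0 .
\end{equation}
Put $z_V=a\zeta$. By \eqref{zV} we have $0<\zeta<1$ and $r\zeta>1$, so that $V=0$ becomes
\[
r=\frac{1+e}{\zeta},\qquad e=\sqrt{1-a^2\zeta^2(3-2\zeta)} .
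\]
As $\zeta$ increases from $0$ to $1$, $e$ decreases from $1$ to $\sqrt{1-a^2}$ and $r$ decreases from $\infty$ to $r_h$. Using \eqref{Vid} for $N^2$, we have $D=a(1+e-s)$ and
\[
r-z_V^2=r\,\frac{3(1-\zeta)+e\zeta}{3-2\zeta},\qquad
N^2=r^2(1-\zeta)\,\frac{3(1-\zeta)(1+e)+2e\zeta}{(1+e)(3-2\zeta)} .
\]
With $w=e\zeta/[3(1-\zeta)]$, this gives
\begin{equation}\label{factor}
\frac1{(2a\cB_V)^2}=\Big(1-\frac{2\zeta}3\Big)\cdot\frac{(1+e-s)^2}{1+e}\cdot\frac{1+e+2w}{(1+w)^2}.
\end{equation}

All three factors are positive and decrease with $\zeta$. This is evident for the first. The second increases with $e$, because $1+e>|s|$. The third increases with $e$ and decreases with $w$, and $w$ increases from $0$ to $\infty$ because
\[
9w^2=\zeta^2\left[\frac{1-a^2}{(1-\zeta)^2}+a^2(1+2\zeta)\right].
\]
The product \eqref{factor} tends to $(2-s)^2$ as $\zeta\to0$ and to $0$ as $\zeta\to1$. We have shown:

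\medskip\noindent
\textbf{(P5)} \emph{As $r$ runs from $r_h$ to $\infty$, $\cB_V$ decreases strictly from $+\infty$ to}
\begin{equation}\label{Binf}
\cB_\infty=\frac1{2(2a-\sigma)} .
\end{equation}

It remains to decide which of these orbits are radially stable. At $z_V$ we have $r+z^2=(r^2+3a^2)z/2a$ and $r-z^2=Sz/2a$. With $Z=r^3+a^2(3r-4s)>0$, Eq.~\eqref{kb} yields
\[
b=\frac{rS}{Z},\qquad k-a=\frac aZ\left[(4-s)r^2-r^3-a^2(3r-s)\right].
\]
Substituting in \eqref{wr}, we find $F=4H/Z^2$, where
\begin{equation}\label{H}
\begin{aligned}
H={}&r^7(r-2)+a^2r^4\left[6r^2-(16+4s)r+8+12s-s^2\right]\\
&+a^4r\left[9r^3-(6+12s)r^2+(4s+6s^2)r-8s^2\right]+3s^2a^6 .
\end{aligned}
\end{equation}
At the horizon $H=-4a^2r_h^2(r_h-1)^2(r_h-s)^2<0$, and $H\to+\infty$ at large $r$.

We claim that $H$ is strictly convex for $r>r_h$. The second derivative $H''$ is quadratic in $s$, with leading coefficient $-12a^2(r^2-a^2)<0$. It is therefore enough to consider $s=\pm1$, where
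\begin{align*}
H''|_{s=1}&=28r^5(2r-3)+a^2r^2(180r^2-400r+228)+a^4(108r^2-108r+20),\\
H''|_{s=-1}&=28r^5(2r-3)+a^2r^2(180r^2-240r-60)+a^4(108r^2+36r+4).
\end{align*}
For $r\ge2$ every term is positive. For $1<r<2$, the condition $\Delta>0$ means $a^2>r(2-r)$. Both expressions are convex in $a^2$ and have positive slope at $a^2=r(2-r)$. For $s=1$ this holds because both coefficients are positive, and for $s=-1$ the slope equals $4r(4+19r+30r^2-9r^3)$. Their values at $a^2=r(2-r)$ are, respectively,
\[
8r^2(r-1)^2(10+13r-2r^2)>0,\qquad 8r^2(r-1)(13r^2-2r^3-3r-2)>0 .
\]
This proves the claim, and hence:

\medskip\noindent
\textbf{(P6)} \emph{The polynomial $H$ has exactly one zero $r_*$ in $(r_h,\infty)$. On the vertically marginal orbit at radius $r$, the sign of $\omega_r^2$ is that of $r-r_*$.}
\medskip

The second critical coupling is defined by
\begin{equation}\label{Bstar}
\cB_*=\cB_V(r_*)>\cB_\infty .
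\end{equation}

\subsection{Stable orbits at a fixed coupling}

We now combine these properties. At a fixed radius, consider the admissible orbits with $\omega_r^2\ge0$. By (P2), those with $z\le\sqrt r$ form an interval attached to the lower end of the admissible range, and those with $z\ge\sqrt r$ form an interval attached to the upper end. Either interval may be empty. By (P3), $\cB$ is strictly decreasing on each of them, and it is nonnegative on the first and nonpositive on the second. This has two consequences:
\begin{enumerate}
\item[(a)] At most one admissible orbit with $\omega_r^2\ge0$ has given values of $r$ and $\cB$.
\item[(b)] For $a>0$, every stable orbit has $\cB<\cB_V(r)$.
\end{enumerate}

Fix $\cB$. If $a>0$ and $\cB>\cB_\infty$, let $r_O$ be the unique solution of $\cB_V(r_O)=\cB$. Otherwise put $r_O=\infty$. By (b) and (P5), all stable radii lie below $r_O$, and by (P3) they form an open set.

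Let $r_1$ be a finite endpoint of a component of this set, and let $z_1$ be a limit point of the corresponding bounded values of $z$. In the limit, \eqref{bal} holds, and $D$, $N$, $F$ and $V$ are nonnegative. Suppose that $DN=0$, which includes the possibility $r_1=r_h$. Then $z_1=\sqrt{r_1}$, so that $D>0$, $N=0$, $b=0$ and $k=z_1$. This gives $F=-3(\sqrt{r_1}-a)^2<0$, a contradiction. Thus $(r_1,z_1)$ is an admissible orbit with $\omega_r^2\ge0$. Since it is not stable, either $\omega_r=0$ or $z_1=z_V$.

At an upper endpoint, $\omega_r=0$ is excluded by (P4). Hence $z_1=z_V$ and $r_1=r_O$, and (P6) gives $r_O>r_*$, that is, $\cB<\cB_*$. All components therefore have the same upper end $r_O$, so there is at most one component. For $a>0$ and $\cB\ge\cB_*$ there is none.

At the lower endpoint $r_I$, the case $z_1=z_V$ is excluded because $r_I<r_O$. The orbit there has $\omega_r=0$ and $\omega_\theta^2>0$. Conversely, take any orbit with coupling $\cB$, $\omega_r=0$ and $\omega_\theta^2>0$. By (P4) there are stable orbits just outside it, and by (a) there is none at its own radius. Its radius must therefore be $r_I$.

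Next we show that stable orbits exist in all remaining cases. At large $r$, every orbit with $\omega_\theta^2>0$ is stable by (P2). By \eqref{B}, the couplings of these orbits cover $\mathbb R$ for $a\le0$ and $(-\infty,\cB_V(r))$ for $a>0$. This settles the case $r_O=\infty$. If $\cB_\infty<\cB<\cB_*$, the orbit $(r_O,z_V)$ has $\omega_r^2>0$. Slightly inside $r_O$ we have $\cB<\cB_V(r)$, so by (P3) the curve of fixed $\cB$ through this orbit enters the region $z>z_V$, where it is stable.

Finally, let $\cB'$ be a coupling that admits stable orbits, with $\cB\cB'\ge0$ and $|\cB'|>|\cB|$. At $r=r_I(\cB)$, move $z$ from the marginal value away from $\sqrt r$, toward the side on which the coupling has the sign of $\cB'$. The orbits encountered are stable, and the modulus of their coupling increases, either to infinity or up to $\cB_V(r)$. If $\cB'$ is encountered, then $r_I(\cB')<r$. If it is not, then $\cB'\ge\cB_V(r)$, and so $r_I(\cB')<r_O(\cB')\le r$. In addition, (P3) and (P4) show that the map $(r,z)\mapsto(\cB,\omega_r^2)$ has nonzero Jacobian at the marginal orbit, so $r_I$ depends smoothly on $\cB$.

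We have thus proved our main result.

\medskip\noindent
\emph{Assume \eqref{range} and the orientation \eqref{orient}. For every real $\cB$, each radius carries at most one stable circular orbit, and the set of stable radii is}
\begin{equation}\label{main}
\boxed{\;
\begin{array}{ll}
(r_I,\infty) & \text{if } a\le0,\text{ or if } a>0\text{ and }\cB\le\cB_\infty,\\[2pt]
(r_I,r_O) & \text{if } a>0\text{ and }\cB_\infty<\cB<\cB_*,\\[2pt]
\emptyset & \text{if } a>0\text{ and }\cB\ge\cB_* .
\end{array}\;}
\end{equation}
\emph{The thresholds are given by \eqref{Binf} and \eqref{Bstar}. The outermost stable orbit is vertically marginal, and its radius is the unique solution of $\cB_V(r_O)=\cB$. The ISCO is radially marginal, and its radius is the unique solution of}
\begin{equation}\label{isco}
\boxed{\;\cB=\cB_\pm(r)\equiv\frac{r-z_\pm^2}{2(rz_\pm-\sigma)\sqrt{\Delta-(z_\pm-a)^2}}\;}
\end{equation}
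\emph{for which $(r,z_\pm)$ is admissible with $V>0$. Here $z_\pm(r)$ is given by \eqref{kc} and \eqref{zpm}, the sign is that of $\cB$, and the energy and angular momentum follow from \eqref{EL}. The function $r_I(\cB)$ is smooth, equals $r_K$ at $\cB=0$, and decreases strictly with $|\cB|$ on each side.}
\medskip

The two ISCO branches are therefore traced out by lowering $r$ from $r_K$ in \eqref{isco}. For prograde anti-Larmor orbits, (P2) and (P6) give $r_*<r_I<r_O$, so the stable annulus shrinks to the circle $r=r_*$ as $\cB\to\cB_*$. In the other cases the branch ends where $DN\to0$, that is, at $|\cB|=\infty$.

\subsection{Limits and comparison with earlier results}

For $a=0$, Eq.~\eqref{kc} gives $k_c^2=4r(r-2)/(3r-2)$, and \eqref{isco} reduces to
\[
\cB_\pm^2=\frac{6-r}{2r^2\left[2r^2-9r+6\pm\sqrt{(3r-2)(6-r)}\right]},
\]
which is the formula of \cite{FS}.

For $a=\sigma=0.9$, Ref.~\cite{Guvendi} lists a radially marginal orbit at $(r,\cB)=(1.76489,\,0.50775)$ and a vertically marginal one at $(3.12060,\,1.07654)$. Substituting these radii in our formulas gives $z_+\simeq1.0743$ and $\cB_+\simeq0.5077$ for the first, and $z_V\simeq0.4984$ and $\cB_V\simeq1.0765$ for the second, in agreement with their values.

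For weak coupling, $k=\sqrt r-b^2W/(2r^{5/2})+O(b^4)$. At the Kerr ISCO one has $\Delta=4(\sqrt r-a)^2$ and $(v^\phi)^{-2}=3r\Delta/4$. Expanding $F=0$ then gives
\begin{equation}\label{weak}
r_I=r_K-\left.\frac{3r\Delta}{4}\,\frac{3\Delta+2\sqrt\Delta\,(r^3-\sigma^2)\,r^{-5/2}}{2r-6+4a/\sqrt r}\right|_{r=r_K}\cB^2+O(\cB^3).
\end{equation}
For example, $r_I=6-1728\,\cB^2+\dots$ at $a=0$. There is no linear term for any spin. The magnetic shift of the ISCO thus first appears at the order dropped in \cite{Lee}. Indeed, at the Wald charge \eqref{U} without its $\cB^2$ term is the geodesic potential for a squared mass $1-2\cB L$, whose marginal orbit lies exactly at $r_K$.

The first threshold is $\cB_\infty=1/(2a)$ for an uncharged hole and $\cB_\infty=1/(6a)$ at the Wald charge. For the second threshold at small spin, \eqref{H} gives $r_*=2-a^2s(4-s)/8+O(a^4)$. Then $\Delta\simeq(2a-\sigma)^2/4$, and \eqref{Vid} gives $z_V=a+O(a^3)$. Hence
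\begin{equation}
\cB_*=\frac{2}{(2a-\sigma)^2}\,[1+O(a^2)] .
\end{equation}
Both thresholds diverge as $a\to0$, which is why neither transition occurs around a Schwarzschild black hole.

For $\cB>\cB_*$, any prograde orbit found from the radial conditions alone is vertically unstable. As an example, take the Wald charge and $a=0.94$. Then $H(1.6)\simeq-0.62<0$, so that $\cB_*<\cB_V(1.6)\simeq0.43$. At the value $\cB=2$ used for the images in \cite{Lee}, where only radial stability was examined, there is no stable orbit with $\dot\phi>0$ at any radius.

\section{Polarized images of charged particles on circular orbits}\label{sec3}

\subsection{Penrose--Walker constant of the radiation}

We adopt the point-charge emission model of \cite{Hu,Lee}. It differs from the fluid synchrotron prescriptions used in \cite{Gelles,Tlemissov}. A photon of momentum $p$, emitted by a charge with four-acceleration $\mathsf a$, has polarization
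\[
f\propto(p\cdot\mathsf a)\,u-(p\cdot u)\,\mathsf a .
\]
On a circular orbit with $\cB\ne0$, the acceleration is nonzero and radial.

Let the photon have unit energy, angular momentum $\lambda$ and Carter constant $\eta$, and put
\[
\ell=\lambda-a,\qquad \mathcal P=r^2-a\ell,\qquad \mathcal K=\eta+\ell^2,\qquad \mathcal R=\mathcal P^2-\Delta\mathcal K .
\]
At the source,
\[
p^T=\frac{\mathcal P}{\Delta},\qquad p^r=\pm_r\frac{\sqrt{\mathcal R}}{r^2},\qquad p^\theta=\pm_\theta\frac{\sqrt\eta}{r^2},\qquad p\cdot u=-\frac{r^2-\ell z}{rN}.
\]
Up to a real factor, the polarization vector is therefore
\[
f^T=\pm_r\frac{\sqrt{\mathcal R}}{\Delta},\qquad f^\phi=\frac{z}{r^2}f^T,\qquad f^r=1-\frac{\ell z}{r^2},\qquad f^\theta=0 .
\]

The Penrose--Walker constant \cite{WP} is conserved along the ray. In the conventions of \cite{Himwich,Gelles}, and for $f^\theta=0$ on the equator, it is
\[
\kappa=r\left[p^Tf^r-p^rf^T+ip^\theta(r^2f^\phi-af^T)\right].
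\]
Substituting the components above, we obtain
\begin{equation}\label{kappa}
r\Delta\,\kappa=\Delta\mathcal K-(z-a)(\ell\mathcal P-i\Pi),\qquad \Pi=(\pm_r)(\pm_\theta)\sqrt{\eta\mathcal R}.
\end{equation}

An observer at inclination $\theta_o$ receives the ray at screen coordinates $(\alpha,\beta)$. The electric vector there satisfies $\mathcal E_\beta+i\mathcal E_\alpha\propto\kappa/(\beta+i\gamma)$, with $\gamma=-(\alpha+a\sin\theta_o)$ \cite{Himwich}. Its angle, measured from the $\beta$ axis toward the $\alpha$ axis, is
\begin{equation}\label{Psi}
\Psi=\arg\left[\Delta\mathcal K-(z-a)(\ell\mathcal P-i\Pi)\right]-\arg(\beta+i\gamma)\pmod\pi .
\end{equation}

\subsection{Results}

For given $a$, $\theta_o$, screen position and image order, the ray and the source radius are fixed by the geometry. The coupling enters \eqref{Psi} only through $z$, and
\begin{equation}
\frac{\partial\Psi}{\partial z}=\frac{\Delta\mathcal K\,\Pi}{[\Delta\mathcal K-(z-a)\ell\mathcal P]^2+(z-a)^2\Pi^2}.
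\end{equation}
This vanishes only if $\Pi=0$, that is, if the ray is emitted within the equatorial plane or with zero radial momentum. On every other ray, (P3) shows that the polarization angle changes strictly monotonically with $\cB$ along each branch of stable orbits.

The insensitivity of the polarization direction to $\cB$ noted empirically in \cite{Lee} is therefore only approximate. It becomes accurate at strong coupling, where $z$ approaches an end of its allowed range.

For $\Pi\neq0$ the relation can be inverted. With $\psi=\Psi+\arg(\beta+i\gamma)$, Eq.~\eqref{Psi} gives
\begin{equation}
z=a+\frac{\Delta\mathcal K\sin\psi}{\Pi\cos\psi+\ell\mathcal P\sin\psi},
\end{equation}
which is unchanged under $\psi\to\psi+\pi$. Within this model, and for known $a$, $\sigma$ and $\theta_o$, the polarization angle at one generic point of an image of known order fixes $z$. It then fixes $\cB$ through \eqref{B}.

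\section{Summary}\label{sec4}

We have solved the stability problem for equatorial circular orbits in the Kerr--Wald field, for all subextremal spins, all couplings, and all charges between zero and the Wald value. The ISCO is given by \eqref{isco}, which extends the Schwarzschild formula of \cite{FS} to rotating holes and removes the small-coupling restriction of \cite{Lee}. It is unique in each family and moves inward as $|\cB|$ grows.

Three of the four classes of orbits are stable at all radii beyond the ISCO. The prograde anti-Larmor class is confined to an annulus for $\cB>\cB_\infty$ and has no stable member for $\cB\ge\cB_*$. We also derived the polarization angle \eqref{Psi} and inverted it for the coupling.

The formulas \eqref{B}, \eqref{wr} and \eqref{wt} hold for any charge, but the proof of the classification uses $|\sigma|\le|a|$. For charges far outside this range, two separate bands of radially stable orbits have been reported \cite{Zahrani22}. We have not treated that regime or the exactly extremal hole. It would also be interesting to connect the outermost stable orbit with the off-equatorial orbits of \cite{Kovar}.

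\end{document}
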